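\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Icol}{I^{\mathrm{col}}_{\min}}
\DeclareMathOperator{\mis}{Mis}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\TV}{TV}
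\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The Exact Minimax Risk of Bipartite Network Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax misclassification rate for one side of a bipartite stochastic block model up to a factor $1+o(1)$. It equals the Bayes error of an oracle that knows the other labels on the same side, but no label on the opposite side. This error has order $J^{-1/2}e^{-J}$, where $J$ is a Chernoff information between posterior mean edge probabilities. A polynomial-time algorithm attains it, without knowing the connectivity matrix, whenever $J\to\infty$; this condition is necessary for weak consistency. We assume a fixed number of clusters, comparable cluster sizes and comparable edge probabilities. The network may be sparse or dense, the connectivity matrix may have any rank, the sizes of the two sides may differ by any polynomial factor, and the opposite side may be impossible to cluster. As a consequence we obtain the sharp threshold for exact recovery over this whole range, including the high-dimensional regime, where it was known only up to a constant factor.
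\end{abstract}

\section{Introduction}

Many networks link objects of two kinds, such as customers and products or documents and words. The bipartite stochastic block model (SBM) describes such a network by an $n\times m$ binary matrix whose rows and columns fall into hidden clusters. We ask how small the fraction of misclassified rows can be made.

For undirected networks the answer has been sharpened in stages. Abbe and Sandon~\cite{AS15} found the threshold for exact recovery in the general SBM. The optimal error exponent was obtained in~\cite{ZZ16,GMZZ17}; see~\cite{LWY26} for a recent treatment of general models. Zhou and Li~\cite{ZL20} and Zhou~\cite{Zho26} reached the optimal error up to a constant factor.

For bipartite networks, Zhou and Amini~\cite{ZA20} compare their algorithm with an oracle that is told the column labels. They match its error up to a constant factor, provided that the columns can be clustered accurately, the degrees are $O(\sqrt n)$, and the signal is strong enough for a spectral initialization. When $m\gg n$, however, the columns can have bounded degree. They then cannot be clustered, although the rows still can. This high-dimensional regime is studied in~\cite{FP16,NST22,BT22,Bra23,Qin26}. There the error exponent and the exact recovery threshold are known only up to constant factors.

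We show that both regimes, and everything between them, are governed by one testing problem.

\paragraph{Contributions.}
\begin{enumerate}[1.,wide,itemsep=2pt]
\item We find the minimax risk with its exact constant. It is the error $R^*$ of an oracle that replaces each unknown column label by its posterior distribution.
\item We attain $R^*$ adaptively and in polynomial time whenever weak consistency is possible at all. There is no assumption on the distinguishability of the columns, on the rank of the connectivity matrix, or on the relative separation of different pairs of rows.
\item We locate the exact recovery threshold up to a bounded additive term in the exponent.
\item We show by an example that the comparability of the edge probabilities cannot be dropped.
\end{enumerate}

Section~\ref{sec:model} defines the model and the oracle. Section~\ref{sec:main} states the results and relates them to earlier work, and Section~\ref{sec:alg} gives the algorithm. The proofs occupy Sections~\ref{sec:prelim}--\ref{sec:lemmas}, in a supplement after the references.

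\section{Network biclustering}\label{sec:model}

\subsection{Bipartite block model}
Let $y\in[K]^n$ and $z\in[L]^m$ be the row and column labels, with $K\ge2$, and let $P\in[0,1]^{K\times L}$. We observe independent variables $A_{ij}\sim\Ber(P_{y_iz_j})$. Write
\[
p=\max_{k,\ell}P_{k\ell}>0,\qquad t=\log(nm),\qquad h=n\wedge m .
\]
Let $\pi$ and $\rho$ be probability vectors on $[K]$ and $[L]$, the nominal cluster proportions. For a fixed $a\ge1$, the parameter space is
\[
\Ss=\big\{(y,z):\ |n_k(y)-n\pi_k|\le\sqrt{ant},\ \ |n_\ell(z)-m\rho_\ell|\le\sqrt{amt}\ \text{ for all }k,\ell\big\},
\]
where $n_k(y)$ and $n_\ell(z)$ are the cluster sizes. Any given pair $(y,z)$ lies in $\Ss$ if $\pi$ and $\rho$ are taken to be its own proportions.

\subsection{An oracle with side information}
Suppose that we must classify one row, knowing $P$ and the labels of the other rows. Each column then comes with its numbers of edges to the $K$ row clusters. To model one column, draw $\zeta\sim\rho$ and put $\theta_k=P_{k\zeta}$. Given $\zeta$, draw independent counts $N_k\sim\Bin(\lfloor n\pi_k\rfloor,\theta_k)$. A new row of class $k$ is linked to this column with conditional probability
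\[
\mu_k=\E[\theta_k\mid N_1,\dots,N_K].
\]
Let $(\mu_{kj})_k$, $j\in[m]$, be independent copies of $(\mu_k)_k$. Draw a class $k\sim\pi$ and then independent $x_j\sim\Ber(\mu_{kj})$. The \emph{oracle risk} $R^*$ is the Bayes error in guessing $k$ from $x$ and the array $(\mu_{kj})$. The associated information quantities are
\begin{equation}\label{eq:J}
J_{kr}=m\max_{0\le s\le1}\E\,\psi_s(\mu_k,\mu_r),\qquad J=\min_{k\ne r}J_{kr},
\end{equation}
where $\psi_s(u,u')=-\log\{u^{1-s}u'^s+(1-u)^{1-s}(1-u')^s\}$. If the counts reveal $\zeta$, then $\mu_k=\theta_k$ and we are back to the oracle of~\cite{ZA20}.

\subsection{Notation on misclassification rates}
We write $\mis(\hat y,y)=\min_\sigma n^{-1}|\{i:\sigma(\hat y_i)\ne y_i\}|$, the minimum being over permutations of $[K]$. The fraction of errors inside cluster $k$, under an optimal permutation, is $\mis_k(\hat y,y)$. Limits are taken as $n\to\infty$, and $m,P,\pi,\rho$ may depend on $n$. The positive constants $c,C$ may change from line to line and do not depend on $n$.

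\section{Main results}\label{sec:main}

The numbers $K,L,\beta,\omega$ are fixed, and we assume
\begin{gather}
p/\omega\le P_{k\ell}\le1-1/\omega, \tag{A1}\label{A1}\\
\pi_k\ge1/(\beta K),\qquad \rho_\ell\ge1/(\beta L),\tag{A2}\label{A2}\\
\log(nm)=(n\wedge m)^{o(1)}.\tag{A3}\label{A3}
\end{gather}
Condition~\eqref{A3} allows $m=n^b$ for every $b>0$, and even $m=\exp(n^{o(1)})$. The columns of $P$ need not be distinct.

\begin{thm}[Main result]\label{thm:main}
Assume \eqref{A1}--\eqref{A3}. If $J=O(1)$, the minimax risk over $\Ss$ is bounded away from zero. If $J\to\infty$, the following hold.
\begin{enumerate}[(a)]
\item Algorithm~\ref{alg:main} runs in polynomial time, does not use $(P,\pi,\rho)$, and satisfies
\[
\sup_{(y,z)\in\Ss}\E\mis(\hat y,y)\le(1+o(1))R^*+(nm)^{-a}.
\]
\item Every estimator $\tilde y$, even one that knows $(P,\pi,\rho)$, satisfies
\[
\sup_{(y,z)\in\Ss}\E\mis(\tilde y,y)\ge(1-o(1))R^*-(nm)^{-a}.
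\]
\item If $J=O(t)$, then $R^*\asymp J^{-1/2}e^{-J}$.
\item Uniformly over $\Ss$, with $\gamma=C(e^{-cJ}+h^{-c})$,
\[
\mis_k(\hat y,y)=O_\P\Big(\sum_{r\ne k}J_{kr}^{-1/2}e^{-(1-\gamma)J_{kr}}\Big).
\]
\end{enumerate}
\end{thm}

The term $(nm)^{-a}$ lies far below the cost $1/n$ of a single error. To cluster the columns, apply the theorem to $A^T$.

\begin{cor}[Exact recovery]\label{cor:exact}
Assume \eqref{A1}--\eqref{A3}. Some estimator recovers the row partition with probability $1-o(1)$, uniformly over $\Ss$, if and only if
\[
J-\log n+\tfrac12\log\log n\to\infty .
\]
In that case Algorithm~\ref{alg:main} does so.
\end{cor}

The rate in~\cite{ZA20} is stated in terms of the Poisson exponents
\[
I_{kr}=m\max_{0\le s\le1}\sum_\ell\rho_\ell\big[(1-s)P_{k\ell}+sP_{r\ell}-P_{k\ell}^{1-s}P_{r\ell}^s\big].
\]
Let $I_{\min}=\min_{k\ne r}I_{kr}$, and let $\Icol$ be the same quantity with rows and columns exchanged. The Bernoulli version of $I_{kr}$ is $\bar I_{kr}=m\max_s\E\psi_s(\theta_k,\theta_r)$.

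\begin{prop}\label{prop:I}
Under \eqref{A1}--\eqref{A2}, $\bar I_{kr}\ge I_{kr}$ and $|J_{kr}-\bar I_{kr}|\le C I_{kr}\exp(-\Icol)$.
\end{prop}

\begin{rem}\label{rem:ZA}
With $K,L,\beta,\omega$ fixed, the hypotheses of \cite[Theorem~1]{ZA20} imply ours. They also give $I_{kr}=o((I_{\min}\wedge\Icol)^2)$. Hence $J_{kr}\ge I_{kr}-o(1)$, and $\gamma J_{kr}\to0$ whenever $J_{kr}=O(t)$; pairs with much larger $J_{kr}$ produce no errors. Part (d) thus gives $\mis_k=O_\P(\sum_{r\ne k}I_{kr}^{-1/2}e^{-I_{kr}})$, which implies the bound of that theorem.
\end{rem}

\begin{exa}\label{exa:sym}
Let $K=L=2$ with equal proportions. Take $P_{11}=P_{22}=\bar p(1+\epsilon)$ and $P_{12}=P_{21}=\bar p(1-\epsilon)$, where $\epsilon\in(0,1)$ is fixed and $\bar p\to0$. Then $\mu_1,\mu_2=\bar p(1\pm\epsilon M)$ with
\[
M=\tanh\Big(\frac{N_1-N_2}2\log\frac{P_{11}(1-P_{12})}{P_{12}(1-P_{11})}\Big).
\]
By symmetry $s=1/2$ is optimal in~\eqref{eq:J}, so
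\[
J\sim m\bar p\;\E\big[1-\sqrt{1-\epsilon^2M^2}\,\big].
\]
If $n\bar p\to\infty$, then $|M|\to1$ and $J\sim m\bar p(1-\sqrt{1-\epsilon^2})\sim I_{12}$. If $n\bar p\to0$, the main contribution comes from columns with one edge, for which $|M|\to\epsilon$, and $J\sim nm\bar p^2(1-\sqrt{1-\epsilon^4})$. The exact recovery threshold is therefore
\[
\bar p\sim\frac{\log n}{m(1-\sqrt{1-\epsilon^2})}\ \text{ if }m\ll n\log n,\qquad
\bar p\sim\Big(\frac{\log n}{nm(1-\sqrt{1-\epsilon^4})}\Big)^{1/2}\ \text{ if }m\gg n\log n .
\]
If $n\bar p$ has a finite positive limit, $N_1-N_2$ is asymptotically a difference of Poisson variables. Then $J/I_{12}$ tends to a limit in $(0,1)$, so the oracle that knows $z$ cannot be matched even in the exponent.
\end{exa}

\begin{exa}\label{exa:gram}
Let $P=\bar pB$ with $B,\pi,\rho$ fixed and $n\bar p\to0$. Suppose that the rows of $B$ are distinct and have the same $\rho$-average. Put $G=B\operatorname{diag}(\rho)B^T$. Columns with one edge again dominate, and
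\[
J_{kr}\sim nm\bar p^2\max_{0\le s\le1}\sum_b\pi_b\big[(1-s)G_{kb}+sG_{rb}-G_{kb}^{1-s}G_{rb}^s\big].
\]
\end{exa}

Adaptation at this precision needs some lower bound on the entries of $P$.

\begin{prop}\label{prop:zero}
If the lower bound in \eqref{A1} is removed, no estimator that is not given $P$ satisfies Theorem~\ref{thm:main}(a) for all $P$, even when $K=2$, $L=1$ and $m=n$.
\end{prop}

\subsection{Comparison with existing results}
The closest work is~\cite{ZA20}. Its upper and lower bounds differ by a power of the degree, whereas ours differ by a factor $1+o(1)$. We also remove its sparsity condition, its requirement that the columns be recoverable, and its requirement that $I_{\min}^2$ dominate the degrees times the aspect ratio. The sharp results of~\cite{ZL20,Zho26} concern undirected networks, hold up to constant factors, and assume that the rows of $P$ are separated on the scale $p$.

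In the model of Example~\ref{exa:sym}, Ndaoud, Sigalla and Tsybakov~\cite{NST22} prove exact recovery when $\bar p$ exceeds a large multiple of $\sqrt{\log n/(nm)}\vee(\log n/m)$. In high dimension they also show that a particular supervised procedure fails below a small multiple. Example~\ref{exa:sym} supplies the constants, for all estimators, and describes the transition between the two terms. Braun and Tyagi~\cite{BT22} treat more clusters under rank and diagonal dominance conditions, and determine the exponent up to a constant factor in a symmetric model. They mention the divergence in Example~\ref{exa:gram} as a possible measure of the signal. Sufficient conditions for exact recovery by spectral methods are given in~\cite{Bra23,Qin26}. For two Gaussian clusters, a sharp threshold in all dimensions is due to Ndaoud~\cite{Nda22}.

Our result has two limitations. The numbers $K,L,\beta,\omega$ are fixed, while~\cite{ZA20} lets them grow slowly and~\cite{BT22,Qin26} track the dependence on $K$ and $L$. We do not recover those parts of their results. Also, our algorithm searches a grid, so its running time is a polynomial of high degree and it is not meant for practical use.

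Several ingredients are borrowed. Block compression followed by likelihood updates comes from~\cite{ACBL13,ZA20}, and leave-one-out refinement from~\cite{GMZZ17}. The reduction of the lower bound to a single row follows~\cite{AS15,ZZ16}. Tail estimates by tilting and normal approximation go back to~\cite{BR60} and were used for block models in~\cite{ZL20}. The initialization is a variant of relaxed $k$-means~\cite{PW07,GV18}, analyzed with Grothendieck's inequality as in~\cite{GV16} and with diagonal deletion as in~\cite{FP16}. Fitting posterior means is the empirical Bayes idea of~\cite{Rob56}; see~\cite{ZSF20} for its use in low-rank models. Lemma~\ref{lem:rows} is similar in spirit to the derivative bounds for mixtures in~\cite{JZ09}.

\section{Provable algorithm}\label{sec:alg}

The algorithm is given $K$ and upper bounds $L,\beta,\omega$. It estimates the vectors $(\mu_{kj})_j$ directly and never assigns labels to columns. Put $v=\lceil\sqrt n\rceil$. There are three subroutines. If a step is undefined, its output is arbitrary.

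\paragraph{\textsc{Split}$(S,M)$: a coarse partition.}
Let $A_{S,M}$ be the submatrix with rows $S$ and columns $M$. Let $\hat Z$ maximize $\ip{A_{S,M}A_{S,M}^T,Z}$ subject to
\[
Z\succeq0,\qquad Z_{ii'}\ge0,\qquad Z\mathbf 1=\mathbf 1,\qquad Z_{ii}=4\beta K/n .
\]
An additive error of $1$ in the objective is allowed. Let the columns of $U$ be orthonormal eigenvectors of $\hat Z$ for the eigenvalues at least $1/2$. Tile the space by cubes of diameter $1/2$. Two elements of $S$ go in the same \emph{cell} if their rows of $\sqrt n\,U$ lie in the same cube.

\paragraph{\textsc{Fit}: $k$-means over a dictionary of posterior means.}
The input consists of disjoint row sets $S$ and $V$, and of one or two disjoint column sets. Each column set comes with a partition of $S$ into cells. Let $\hat p$ be the edge density between $S$ and these columns.

A \emph{candidate model} for one column set specifies a $K\times L$ matrix $P'$, prior weights in $(0,1]$ for the $L$ column classes, and the number of rows of each class in each cell. The weights and the entries of $P'$ are multiples of $(nm)^{-10}$, and the entries lie in $[\hat p/(4\omega),\,4\omega\hat p\wedge(1-1/(2\omega))]$. A candidate model and a class $k$ define a vector indexed by the column set. Its $j$th coordinate is the posterior mean of $P'_{kz_j}$, in that model, given the sums of column $j$ over the cells.

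The dictionary $\Cc$ consists of all these vectors; with two column sets, it consists of all their concatenations. Restricting rows to the columns in use, \textsc{Fit} returns
\[
(\hat\phi_1,\dots,\hat\phi_K)\in\arg\min_{\phi\in\Cc^K}\sum_{i\in V}\min_k\|A_i-\phi_k\|^2
\]
and labels each $i\in V$ by its nearest center.

\paragraph{\textsc{Label}$(W,M)$: accurate labels.}
Cut $M$ into halves $M',M''$. Cut $W$ into consecutive blocks $V_0,\dots,V_Q$ with sizes between $v$ and $2v$. For each $q\ge1$, run \textsc{Fit} with $V=V_0\cup V_q$ and $S=W\setminus V$, on the columns $M''$, with the cells \textsc{Split}$(S,M')$. Rename the labels of each run to agree best on $V_0$ with the run $q=1$. Return the resulting labels on $W$, using the first run for $V_0$.

\begin{alg}\label{alg:main}
Permute the rows and the columns at random. Cut the columns into halves $M_1,M_2$, and compute $\bar y=\textsc{Label}([n],[m])$. Then do the following for each row $i$.
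\begin{enumerate}[1.,itemsep=1pt]
\item Let $V$ be the first $v$ rows other than $i$, and let $S=[n]\setminus(V\cup\{i\})$.
\item Run \textsc{Fit} on $S$ and $V$ with both column sets. The cells for $M_1$ are the classes of \textsc{Label}$(S,M_2)$, and the cells for $M_2$ are the classes of \textsc{Label}$(S,M_1)$.
\item Rename the centers so that the fitted labels agree best with $\bar y$ on $V$. Let $\hat\pi$ be the fitted class proportions in $V$, and put $\hat\lambda=\log(3+\min_{k\ne r}\|\hat\phi_k-\hat\phi_r\|^2/\hat p)$.
\item Draw $\hat y_i=k$ with probability proportional to
$\big\{\hat\pi_k\prod_j\hat\phi_{kj}^{A_{ij}}(1-\hat\phi_{kj})^{1-A_{ij}}\big\}^{\hat\lambda}$.
\end{enumerate}
\end{alg}

\textsc{Split} produces a bounded number of cells (Section~\ref{sec:proofsplit}). Hence $|\Cc|\le(nm)^C$ and the running time is polynomial. \textsc{Split} need not find the clusters: it only has to separate classes that are far apart, and its cells then carry almost all the relevant information about the columns. The random choice in the last step makes the error probability a smooth function of the scores, which we use to obtain the exact constant for fixed labels.

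\begin{center}\Large\textbf{Supplement: Proofs of the results}\end{center}

\section{Preliminary analysis}\label{sec:prelim}

We work with independent random labels $y_i\sim\pi$ and $z_j\sim\rho$, and return to fixed labels in Section~\ref{sec:upper}. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O((nm)^{-a'})$. The exponent $a'$ can be taken as large as we wish, at the price of changing the constants. The letter $\gamma$ denotes a quantity $C(e^{-cJ}+h^{-c})$, whose constants may also change from line to line. By~\eqref{A3}, $t^C=o(h^c)$.

Call a set of rows \emph{regular} if its number of rows of class $k$ is within $n^{2/3}$ of $n\pi_k$, for each $k$. Let $S_-$ denote a regular set with the smallest possible class sizes. Every regular set contains a copy of it.

W.o.p.\ $y$ is \emph{typical}: its class sizes are within $C\sqrt{nt}$ of $n\pi_k$, and every set $V$ or $V_q$ in the algorithm has class proportions within $C\sqrt{t/v}$ of $\pi$. We condition on a typical $y$. Every set $S$ in the algorithm is then regular, and the columns are i.i.d.

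\subsection{Posterior means}
Let $X=(X_i)$ be a generic column, with label $\zeta$ and $\theta_k=P_{k\zeta}$. For a row set $S$, put $\mu_k^S=\E[\theta_k\mid X_S]$. Inside a Euclidean norm or an inner product, the same symbols denote vectors with one coordinate for each column of $A$. The law of $\mu^S$ depends only on the class sizes in $S$, so statements about regular sets also apply to the oracle's $\mu$.

For a pair $k\ne r$, write $\Delta=\theta_r-\theta_k$ and $\delta^S=\mu_r^S-\mu_k^S$, and define
\[
d_{kr}=\frac mp\E\Delta^2,\qquad D_{kr}(S)=\frac mp\E(\delta^S)^2,\qquad D_{kr}=\frac mp\E(\mu_r-\mu_k)^2 .
\]
Set $d_{kk}=D_{kk}=0$. Let $g=N_r/\lfloor n\pi_r\rfloor-N_k/\lfloor n\pi_k\rfloor$. Then $\E[(\mu_r-\mu_k)g]=\E\Delta^2$ and $\E g^2\le\E\Delta^2+Cp/n$. By Cauchy--Schwarz, $d_{kr}^2\le D_{kr}(d_{kr}+Cm/n)$. Together with~\eqref{A2}, this gives
\begin{equation}\label{eq:dD}
D_{kr}\le d_{kr}\le C\big(D_{kr}+\sqrt{D_{kr}\,m/n}\big),\qquad \Delta^2\le Cp\,d_{kr}/m .
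\end{equation}

All the edge probabilities that we meet lie in an interval $\Ic=[p/C,\,Cp\wedge(1-1/C)]$. For $u,u'\in\Ic$, let $\kl(u,u')$ be the Kullback--Leibler divergence of $\Ber(u)$ from $\Ber(u')$, and put
\[
w(u,u')=\logit u'-\logit u,\qquad \chi(u,u')=\frac{u'-u}{\sqrt p}\Big(1,\frac up\Big)\in\mathbb R^2 .
\]
When the pair $(k,r)$ is understood, we write $\chi(\phi)$ for $\chi(\phi_k,\phi_r)$, and likewise for $w$. The map $\chi$ discounts errors that shift $u$ and $u'$ together.

\begin{lem}\label{lem:chi}
Let $\delta=u'-u$, let bars refer to a second pair in $\Ic^2$, and let $F$ be $\kl$ or $\psi_s$.
\begin{enumerate}[(a),itemsep=1pt]
\item $|\chi|^2\asymp\delta^2/p\asymp pw^2\asymp\kl$. Also $\psi_s\asymp s(1-s)|\chi|^2$ and $|\partial_s\psi_s|\le C|\chi|^2$.
\item $p|\chi-\bar\chi|^2\le C\{(\delta-\bar\delta)^2+\bar\delta^2(u-\bar u)^2/p^2\}\le C\{(u-\bar u)^2+(u'-\bar u')^2\}$.
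\item $\sqrt p\,|w-\bar w|\le C|\chi-\bar\chi|$ and $|F-\bar F|\le C|\chi-\bar\chi|\,(|\chi|+|\bar\chi|)$.
\end{enumerate}
In particular $J_{kr}\asymp D_{kr}$.
\end{lem}

\begin{proof}
With $B(x)=\log(1+e^x)$, Taylor's formula gives $F=w^2\int_0^1\varkappa(x)B''(\logit u+xw)\,dx$. Here $\varkappa(x)=1-x$ for $\kl$, and $\varkappa(x)=\min\{(1-s)x,s(1-x)\}$ for $\psi_s$. On this range $|B'''|\le B''\asymp p$, and (a) follows. Part (b) follows from the identity $\bar\delta(u-\bar u)=(\delta u-\bar\delta\bar u)-u(\delta-\bar\delta)$.

For (c), write $w=\delta G_1/p$ and $F=\delta^2G_2/p$. The functions $G_1,G_2$ are bounded and Lipschitz in $(u/p,u'/p)$, uniformly in $s$. For any such $G$, the same identity gives
\[
|\delta G-\bar\delta\bar G|\le C|\delta-\bar\delta|+C|\bar\delta|\,|u-\bar u|/p\le C\sqrt p\,|\chi-\bar\chi|.\qedhere
\]
\end{proof}

\begin{lem}[Near orthogonality]\label{lem:orth}
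Let $G$ be a function of a column that determines its average over a fixed set of at least $cn$ rows. Suppose that the mean of this average given $\zeta$ is always within $\epsilon$ of $\theta_k$. Put $\nu=\E[\theta_k\mid G]$.
\begin{enumerate}[(a),itemsep=1pt]
\item $\|\theta_k-\nu\|_{L^q}\le C(\sqrt{pq/n}+\epsilon)$ for $q\ge2$.
\item Suppose $\epsilon^2\le Cp/h$. Fix a set of columns, and at most $(nm)^C$ vectors $u$ that are functions of the values of $G$ on these columns. W.o.p.\ all of them satisfy $|\ip{u,\theta_k-\nu}|\le h^{-1/3}\sqrt p\,\|u\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat\theta$ be the average, truncated above at $p$. By Bernstein's inequality it deviates by more than $x$ from the conditional mean of the average with probability at most $2e^{-cnx^2/p}$; for $x>p$ this probability is zero. So $\|\hat\theta-\theta_k\|_{L^q}\le C\sqrt{pq/n}+\epsilon$. Since $\theta_k-\nu=(\theta_k-\hat\theta)-\E[\theta_k-\hat\theta\mid G]$, (a) follows.

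For (b), condition on the values of $G$ and let $\theta'$ be an independent copy of the vector $\theta_k$. The coordinates of $\theta_k-\theta'$ are then independent and symmetric. For $\|u\|=1$, the inequalities of Jensen and Khintchine give
\[
\E|\ip{u,\theta_k-\nu}|^q\le q^{q/2}\,\E\max_j|\theta_{kj}-\theta'_j|^q\le m\big(2\sqrt q\,\|\theta_k-\nu\|_{L^q}\big)^q .
\]
Take $q=Ct$. Markov's inequality and a union bound give the estimate with $Ct/\sqrt h\le h^{-1/3}$.
\end{proof}

For $G=X_S$ with $S$ regular, we may take $\epsilon=0$. The next lemma is proved in Section~\ref{sec:proofrows}.

\begin{lem}[Stability in the number of rows]\label{lem:rows}
If $S\subset S'$ are regular, then
\[
\frac mp\E(\delta^{S'}-\delta^S)^2=D_{kr}(S')-D_{kr}(S)\le n^{-1/4}\big(D_{kr}(S')+1\big).
\]
Consequently $D_{kr}(S)+1\asymp D_{kr}+1$ for all regular $S$.
\end{lem}

From now on we assume $J\to\infty$, unless stated otherwise. Then $mp\to\infty$, and~\eqref{eq:dD} gives
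\begin{equation}\label{eq:dD2}
d_{kr}\le CD_{kr}\big(1+\sqrt{m/n}\big),\qquad \Delta^2/p\le CD_{kr}/h .
\end{equation}

\subsection{Information lost by block compression}
Consider a partition of a regular set $S$ into at most $C$ cells. Choose a representative class for each cell, and let $r(i)$ be the representative of the cell of $i$. The \emph{impurity} of the partition is
\[
\imp=\min\ \frac1n\sum_{i\in S}d_{y_i\,r(i)},
\]
the minimum being over the representatives. For $\eta\le C$, call the partition \emph{$\eta$-pure} if $\imp\le\eta(1+\sqrt{m/n})$. Let $\nu_k$ be the conditional mean of $\theta_k$ given the sums of $X$ over the cells.

Some cell contains $cn$ rows of class $k$. Its representative $r$ has $d_{kr}\le C\imp$. The mean $\bar\theta$ of $\theta_{y_i}$ over that cell has $(m/p)\E(\bar\theta-\theta_r)^2\le C\imp$, by convexity. So, by~\eqref{A2}, Lemma~\ref{lem:orth} applies to $\nu_k$ with
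\begin{equation}\label{eq:bias}
\epsilon^2\le Cp\,\imp/m\le Cp/h .
\end{equation}

\begin{lem}\label{lem:loss}
Let $S\subset S'$ be regular, and fix an $\eta$-pure partition of $S$.
\begin{enumerate}[(a),itemsep=1pt]
\item $m\E|\chi(\mu^{S'})-\chi(\mu^S)|^2\le Cn^{-1/4}D_{kr}$.
\item $m\E|\chi(\nu)-\chi(\mu^S)|^2\le C\sqrt\eta\,D_{kr}^{2/3}$.
\item Fix a set of at least $cm$ columns. W.o.p.\ the squared norms $\|\chi(\mu^{S'})-\chi(\mu^S)\|^2$ and $\|\chi(\nu)-\chi(\mu^S)\|^2$ over these columns obey the same bounds with $CtD_{kr}/h$ added. Also $\|\chi(\nu)\|^2\asymp\|\chi(\mu^S)\|^2\asymp D_{kr}$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case let $\TV$ be the total variation distance between the two posterior laws of $\zeta$.

(a) Use Lemma~\ref{lem:chi}(b) with $\bar\delta=\delta^S$. Lemma~\ref{lem:rows} bounds the first term. For the second, note that $|\mu_k^{S'}-\mu_k^S|\le p\TV$. By Pinsker's inequality, $\E[\TV^2\mid X_S]$ is at most the mutual information between $\zeta$ and $X_{S'\setminus S}$ under the conditional law. Comparing with the product law with means $\mu^S_{y_i}$ bounds this information by
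\[
Cp^{-1}\sum_{i\in S'\setminus S}\Var(\theta_{y_i}\mid X_S).
\]
By Lemma~\ref{lem:orth}(a), each variance is at most $Cpt/n$ outside an event of probability $(nm)^{-10}$. The sum is then at most $Ctn^{-1/3}$, which proves (a).

(b) Put $x=m/n$. We give two bounds on the left side. By Lemma~\ref{lem:chi}(b) and~\eqref{eq:dD},
\begin{equation}\label{eq:TV}
|\chi(\nu)-\chi(\mu^S)|^2\le C(d_{kr}/m)\TV^2 .
\end{equation}
Let $f_\zeta$ be the law of $X_S$ given $\zeta$. Let $\tilde f_\zeta$ be the law obtained by giving each row the class $r(i)$. Under $\tilde f_\zeta$, the law of $X_S$ given the cell sums does not depend on $\zeta$. So the mutual information between $\zeta$ and $X_S$, given the cell sums, is at most $\E\,\mathrm{KL}(f_\zeta\|\tilde f_\zeta)\le C\imp/x$. Pinsker's inequality gives the first bound, $Cd_{kr}\imp/x$.

The second bound is $C(x+\imp)$. It follows from $\E(\nu_k-\mu_k^S)^2\le\E(\nu_k-\theta_k)^2$, Lemmas~\ref{lem:chi}(b) and~\ref{lem:orth}(a), and~\eqref{eq:bias}.

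Write $D=D_{kr}$ and use~\eqref{eq:dD}. For $x\le1$, the smaller bound is at most $C(\eta+\min\{x,\eta D/x\})\le C(\eta+\sqrt{\eta D})$. For $x\ge1$, it is at most
\[
C\min\{x,\ \eta D/\sqrt x+\eta\sqrt D\}\le C\big((\eta D)^{2/3}+\eta\sqrt D\big).
\]
Both are at most $C\sqrt\eta\,D^{2/3}$.

(c) Each norm is a sum of i.i.d.\ nonnegative terms, bounded by $CD_{kr}/h$ because of~\eqref{eq:dD2}. Apply Bernstein's inequality, and note that $D_{kr}^{2/3}=o(D_{kr})$.
\end{proof}

\subsection{Analysis of the subroutines}
All column sets in the algorithm have at least $cm$ elements. The next two lemmas are proved in Sections~\ref{sec:proofsplit} and~\ref{sec:prooffit}.

\begin{lem}\label{lem:split}
For regular $S$, the partition \textsc{Split}$(S,M)$ has at most $C$ cells and is $C$-pure w.o.p.
\end{lem}

\begin{lem}\label{lem:fit}
In a call to \textsc{Fit}, suppose that each partition is computed from the rows $S$ and from columns outside its own column set, and that it is $C$-pure w.o.p. Define $\nu_k$ on each column set from the corresponding partition. Then w.o.p., after a permutation of the names, the centers and the fitted labels $\tilde y$ satisfy
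\[
\frac1p\|\hat\phi_k-\nu_k\|^2\le\gamma,\qquad
\frac1v\sum_{i\in V}D_{y_i\tilde y_i}\le\gamma,\qquad
|\ip{w(\hat\phi),\theta_k-\nu_k}|\le Ch^{-1/3}\sqrt{D_{kr}}
\]
for all $k\ne r$.
\end{lem}

These lemmas apply to every run inside \textsc{Label}. Each run misclassifies $o(v)$ rows, and $V_0$ contains $cv$ rows of each class, so the renaming is consistent. Summing over the blocks and using~\eqref{eq:dD2}, we obtain the following.

\begin{lem}\label{lem:label}
W.o.p., up to one permutation of the names, the output of \textsc{Label} has at most $\gamma v$ errors in each block. Its classes form a $\gamma$-pure partition.
\end{lem}

In particular, Step 3 of Algorithm~\ref{alg:main} gives the same names to the classes for all $i$, w.o.p. We may therefore analyze the version in which the centers are named by their best agreement with the true labels on $V$. In that version $(\hat\pi,\hat\phi,\hat\lambda)$ does not depend on the row $A_i$.

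\section{Proof of Theorem~\ref{thm:main}}

\subsection{Admissible classifiers}
A \emph{classifier} consists of class weights $\pi'$ and centers $\phi_1,\dots,\phi_K\in\Ic^m$. On a row $x$, its log posterior odds for $r$ against $k$ are
\begin{equation}\label{eq:Y}
Y_{kr}(x)=\ip{w(\phi),x-\theta_k}+\ip{w(\phi),\theta_k-\phi_k}-\sum_j\kl(\phi_{kj},\phi_{rj})+\log\frac{\pi'_r}{\pi'_k}.
\end{equation}
Write $Y^S$ for the odds of $(\pi,\mu^S)$, and $\hat Y$ for those of $(\hat\pi,\hat\phi)$. Fix a copy of $S_-$ inside the set $S$ under consideration, and put $\bar\mu=\mu^{S_-}$ and $\bar Y=Y^{S_-}$. Call a classifier \emph{admissible} if, for all $k\ne r$,
\[
\|\chi(\phi)-\chi(\bar\mu)\|^2\le\gamma D_{kr},\qquad
|\ip{w(\phi),\theta_k-\phi_k}|\le\gamma D_{kr},\qquad
|\log(\pi_k'/\pi_k)|\le\gamma .
\]
For regular $S$, the classifier $(\pi,\mu^S)$ is admissible w.o.p., by Lemmas~\ref{lem:loss} and~\ref{lem:orth}(b).

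The classifier $(\hat\pi,\hat\phi)$ is also admissible w.o.p. For the first condition, pass from $\hat\phi$ to $\nu$ by Lemma~\ref{lem:fit}, and then to $\mu^S$ and $\bar\mu$ by Lemma~\ref{lem:loss}(c) with $\eta=\gamma$. This is done on each half of the columns separately, since each half is independent of its own partition. For the second, write $\theta_k-\hat\phi_k=(\theta_k-\nu_k)+(\nu_k-\hat\phi_k)$ and use Lemma~\ref{lem:fit}. The third follows from Lemma~\ref{lem:fit} and the typicality of $y$.

By~\eqref{eq:Y} and Lemma~\ref{lem:chi}(c), w.o.p.\ any two admissible classifiers satisfy
\begin{equation}\label{eq:diff}
Y_{kr}-Y'_{kr}=\ip{u,x-\theta_k}+u_0,\qquad \|u\|_\infty\le C,\quad p\|u\|^2\le\gamma D_{kr},\quad |u_0|\le\gamma D_{kr},
\end{equation}
where $u$ is the difference of their vectors $w$.

\subsection{Error exponents}
Let $\E_k$ denote the expectation over a row $x$ with independent $\Ber(\theta_{kj})$ entries, with everything else fixed.

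\begin{lem}\label{lem:tail}
W.o.p., for each $k\ne r$ there is $s\in[c,1-c]$ such that any two admissible classifiers satisfy
\begin{align}
\E_k\min(1,e^{Y_{kr}})&\le CJ_{kr}^{-1/2}e^{-(1-\gamma)J_{kr}},\label{eq:tail}\\
\E_k\big[e^{sY_{kr}}(Y_{kr}-Y'_{kr})^2\big]&\le\gamma J_{kr}^2\,e^{-(1-\gamma)J_{kr}}.\label{eq:tilt}
\end{align}
For regular $S$, w.o.p.\ a row with independent $\Ber(\mu^S_{kj})$ entries has $Y^S_{kr}>0$ with probability at least $cJ_{kr}^{-1/2}e^{-(1+\gamma)J_{kr}}$.
\end{lem}

\begin{proof}
Drop the indices on $Y$ and $D$. Let $\Psi(s)=\sum_j\psi_s(\mu^S_{kj},\mu^S_{rj})$. By Lemmas~\ref{lem:chi}(c) and~\ref{lem:loss}(a), its mean changes by at most $Cn^{-1/8}D$ when $S$ is replaced by another regular set. Its terms are at most $CD/h$. Bernstein's inequality on a grid of $h$ values of $s$ gives $|\max\Psi-J_{kr}|\le\gamma J_{kr}$ w.o.p. Since $\Psi(s)\asymp s(1-s)D$, the maximizer $s$ lies in $[c,1-c]$.

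Tilt the law of the row by $e^{sY}$. The entries stay independent, and their means move by at most $Cp|w_j|$. So $Y$ is a sum of independent bounded terms, plus a constant, with variance of order $D$. By the Berry--Esseen theorem, every unit interval has tilted probability at most $CD^{-1/2}$. If the tilted mean is bounded, the same theorem shows that a sufficiently long fixed interval $(0,C]$ has tilted probability at least $cD^{-1/2}$.

For a row with means $\mu_k^S$, we have $\E e^{sY^S}=(\pi_r/\pi_k)^se^{-\Psi(s)}$. The tilted mean is $\log(\pi_r/\pi_k)$, because $\Psi'(s)=0$. This proves the last claim.

Now take $S=S_-$ and a row with means $\theta_k$. With $w=w(\bar\mu)$, put $g_j=(e^{sw_j}-1)/(1+\bar\mu_{kj}(e^{sw_j}-1))$. Then
\[
\log\E_ke^{s\bar Y}=-\Psi(s)+s\log\frac{\pi_r}{\pi_k}+\sum_j\log\big(1+g_j(\theta_{kj}-\bar\mu_{kj})\big).
\]
The last sum is at most $\ip{g,\theta_k-\bar\mu_k}$. As $|g_j|\le C|w_j|$, this is at most $\gamma D$ w.o.p., by Lemma~\ref{lem:orth}(b).

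Let $Y$ be admissible, and let $\tilde\E$ be $\E_k$ tilted by $e^{sY}$. By~\eqref{eq:diff},
\[
|\tilde\E(Y-Y')|\le|u_0|+Cp\|u\|\,\|w(\phi)\|\le\gamma D,\qquad \tilde\E(Y-Y')^2\le\gamma D^2 .
\]
Jensen's inequality gives $\log\E_ke^{sY}\le\log\E_ke^{s\bar Y}+s\tilde\E(Y-\bar Y)\le-(1-\gamma)J_{kr}+C$. This yields~\eqref{eq:tilt}. For~\eqref{eq:tail}, use $\min(1,e^Y)\le e^{sY}e^{-c|Y|}$ and the bound for unit intervals.
\end{proof}

Let $R^*(S)$ be the oracle risk computed with $\mu^S$ in place of $\mu$, and put $\alpha=J^{-1/2}e^{-J}$. The Bayes rule errs on class $k$ if some $Y^S_{kr}>0$, and only if some $Y^S_{kr}\ge0$. When $J=O(t)$ we have $\gamma J^C\to0$, and we can take $a'$ so large that failure probabilities are $o(\alpha)$. Lemma~\ref{lem:tail} then gives $R^*(S)\asymp\alpha$ for all regular $S$. This proves part (c).

\subsection{The exact constant}\label{sec:const}
In this subsection $J=O(t)$. On the events above, $\hat\lambda=\log J+O(1)$. Fix a deterministic $\lambda=\log J-C$ such that $\lambda\le\hat\lambda\le\lambda+C'$ there. Call $r\ne k$ \emph{near} $k$ if $J_{kr}\le3J$, and define
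\[
f_k(Y)=\frac Z{1+Z},\qquad Z=\sum_{r\text{ near }k}e^{\lambda Y_{kr}}.
\]
Consider the rule that draws a class with probability proportional to the $\lambda$th power of its posterior weight. On class $k$ its error probability is at least $f_k(Y)$. It is at most $f_k(Y)$ plus the sum of $\min(1,e^{Y_{kr}})$ over the other $r\ne k$. By~\eqref{eq:tail}, that sum has expectation $o(\alpha)$.

\paragraph{Admissible classifiers are equivalent.}
Split $Z$ according to whether $Y_{kr}-Y'_{kr}\le1/J$. Since $Z/(1+Z)$ is subadditive and $\min(1,e^{\lambda x})\le e^{sx}$,
\[
f_k(Y)\le e^{\lambda/J}f_k(Y')+J^2\sum_{r\text{ near }k}e^{sY_{kr}}(Y_{kr}-Y'_{kr})^2 .
\]
By~\eqref{eq:tilt}, w.o.p.\ any two admissible classifiers satisfy
\begin{equation}\label{eq:equiv}
\E_kf_k(Y)\le(1+o(1))\,\E_kf_k(Y')+o(\alpha).
\end{equation}

\paragraph{Their mean error is $R^*$.}
Let $(q_r)$ be a posterior law with largest entry $q_*$, and put $x_r=q_r/q_*$. Drawing $r$ with probability proportional to $q_r^\lambda$ increases the Bayes error $1-q_*$ by at most
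\[
\sum_{r\ne*}q_r(1-x_r)x_r^{\lambda-1}\le(1-q_*)/\lambda .
\]
Put $\varrho_k=\E_kf_k(\bar Y)$ and $\bar\varrho=\sum_k\pi_k\E\varrho_k$. Applying~\eqref{eq:equiv} with $Y=\bar Y$ and $Y'=Y^S$, we get $\bar\varrho\le(1+o(1))R^*(S)$. Conversely, $R^*(S)\le R^*(S_-)\le\bar\varrho+o(\alpha)$. Hence
\begin{equation}\label{eq:Rstar}
\bar\varrho\sim R^*(S)\sim R^*\qquad\text{uniformly over regular }S .
\end{equation}

\paragraph{The conditional error concentrates.}
We claim that w.o.p.
\begin{equation}\label{eq:conc}
\varrho_k\le(1+o(1))\,\E\varrho_k .
\end{equation}
We may assume that some $r$ is near $k$. The variable $\varrho_k$ is a function of $m$ i.i.d.\ labeled columns. Let $(M_j)$ be its Doob martingale.

Column $j$ adds a bounded vector $\tau_j$ to $(\bar Y_{kr})_{r\text{ near }k}$. Let $\bar w_j$ be the maximum of $|w(\bar\mu_{kj},\bar\mu_{rj})|$ over these $r$, and put
\[
\epsilon_j=\bar w_j|\theta_{kj}-\bar\mu_{kj}|+p\bar w_j^2 .
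\]
Then $|\E_k\tau_j|+\E_k|\tau_j|^2\le C\epsilon_j$. The first two derivatives of $f_k$ are at most $C\lambda^2f_k$, and a bounded shift changes $f_k$ by a factor at most $e^{C\lambda}\le t^C$. Taylor's formula therefore gives
\[
M_j=F_j\,\big(1+O(t^C\epsilon_j)\big),
\]
where $F_j>0$ is the conditional mean of $f_k$ with $\tau_j$ omitted. It depends only on the first $j-1$ columns.

By~\eqref{eq:dD2}, $\sum_j\epsilon_j^2\le Cp\|\bar w\|^2\{\max_j(\theta_{kj}-\bar\mu_{kj})^2/p+J/h\}$. For $q=Ct$, Lemma~\ref{lem:orth}(a) and Bernstein's inequality bound the $L^q$ norm of this sum by $t^C/h$. In particular $t^C\E\epsilon_j\to0$. So $e_j=M_j/M_{j-1}-1$ is a martingale difference with $|e_j|\le t^C(\epsilon_j+\E\epsilon_j)$. Burkholder's inequality gives
\[
\Big\|\sum_je_j\Big\|_{L^q}\le Cq\,\Big\|\Big(\sum_je_j^2\Big)^{1/2}\Big\|_{L^q}\le t^Ch^{-1/2}.
\]
Since $\varrho_k/\E\varrho_k=\prod_j(1+e_j)\le\exp\sum_je_j$, Markov's inequality proves~\eqref{eq:conc}.

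\subsection{The upper bound}\label{sec:upper}
Let $y_i=k$, and condition on $y$, $z$ and all rows but $i$. Since $\hat\lambda\ge1$, the probability that $\hat y_i\ne k$ is at most $\sum_{r\ne k}\E_k\min(1,e^{\hat Y_{kr}})$. W.o.p.\ each term is bounded by~\eqref{eq:tail}.

If $J\le2(a+1)t$, we can say more. Put $\kappa=\hat\lambda/\lambda$, so that $\kappa\ge1$ and $\kappa\to1$. We have $\sum_{r\text{ near }k} e^{\hat\lambda Y_{kr}}\le Z^\kappa$ and $Z^\kappa/(1+Z^\kappa)\le\kappa Z/(1+Z)$. So by~\eqref{eq:equiv} and~\eqref{eq:conc}, w.o.p.\ the conditional error probability is at most
\begin{equation}\label{eq:rowerr}
\kappa\,\E_kf_k(\hat Y)+o(\alpha)\le(1+o(1))\,\E\varrho_k+o(\alpha).
\end{equation}

Now fix $(y,z)\in\Ss$. By the method of types, random labels have exactly its cluster sizes with probability at least $(nm)^{-C}$. Conditioning on this event gives the model with fixed labels, after the random permutations made by the algorithm. The conditioning multiplies failure probabilities by at most $(nm)^C$, which a larger $a'$ absorbs.

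If $J\le2(a+1)t$, average~\eqref{eq:rowerr} over $i$ and use~\eqref{eq:Rstar} to obtain (a). If $J>2(a+1)t$, then~\eqref{eq:tail} bounds both the risk and $R^*$ by $(nm)^{-a}$, so (a) and (b) both hold. Part (d) follows from~\eqref{eq:tail} and Markov's inequality, since with probability $1-o(1)$ the optimal permutation is the one used in the analysis.

\subsection{The lower bound}
By Hoeffding's inequality, random labels fall outside $\Ss$ with probability $O((nm)^{-2a})$. So it suffices to bound the risk under random labels.

Given $\tilde y$, let $\sigma_i$ be a permutation that best matches $\tilde y$ to $y$ on the rows other than $i$. Then $\sigma_i(\tilde y_i)$ is a function of $A$ and the labels of those rows. It therefore errs with probability at least $\E R^*([n]\setminus\{i\})$. Put $c_0=1/(8\beta K)$. If $y$ is typical and $\mis(\tilde y,y)\le c_0$, every $\sigma_i$ equals the optimal permutation. Hence
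\begin{equation}\label{eq:lower}
\E\mis(\tilde y,y)+\P\big(\mis(\tilde y,y)>c_0\big)\ge\min_{S\text{ regular}}R^*(S)-O((nm)^{-a'}).
\end{equation}

Suppose that $J\to\infty$ and $J\le2(a+1)t$. By Lemma~\ref{lem:label}, $\mis(\bar y,y)\le c_0/4$ w.o.p. Replace $\tilde y$ by $\bar y$ whenever $\mis(\tilde y,\bar y)>c_0/2$. By the triangle inequality, w.o.p.\ this does not increase the loss, and it makes the loss at most $c_0$. Now \eqref{eq:lower} and~\eqref{eq:Rstar} give (b).

Finally, suppose $J=O(1)$, and let $(k,r)$ attain $J$. By Lemma~\ref{lem:rows}, $D_{kr}(S)=O(1)$ for regular $S$. The Kullback--Leibler divergence between the oracle's hypotheses $k$ and $r$ is $m\E\kl(\mu_k^S,\mu_r^S)=O(1)$, so $R^*(S)\ge c$. The left side of~\eqref{eq:lower} is at most $(1+1/c_0)\E\mis(\tilde y,y)$. This completes the proof. \qed

\section{Proof of other main results}

\subsection{Proof of Corollary~\ref{cor:exact}}
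The stated condition is equivalent to $n\alpha\to0$. Its sufficiency follows from Theorem~\ref{thm:main}(d).

For necessity, pass to a subsequence with $n\alpha\ge c$. By Theorem~\ref{thm:main} we may assume $J\to\infty$, and then $J=O(\log n)$. Take random labels, and let $(k,r)$ attain $J$. Put $Y^{(i)}=Y^{[n]\setminus\{i\}}_{kr}(A_i)$ and $\Ec_i=\{y_i=k,\ Y^{(i)}>0\}$. By Lemma~\ref{lem:tail}, $\P(\Ec_i)\asymp\alpha$.

For $i\ne i'$, choose $S_-$ avoiding both rows, and apply~\eqref{eq:diff} to $Y^{(i)}-\bar Y_{kr}(A_i)$. We have $|u_0|\le1$. W.o.p.\ we also have $p\|u\|^2\le n^{-c}$. For $m\ge\sqrt n$ this follows from Lemma~\ref{lem:loss}(c). For $m<\sqrt n$, Lemma~\ref{lem:orth}(a) gives $p\|u\|^2\le Cmt/n$.

Bennett's inequality now shows that, for a row of class $k$, $|Y^{(i)}-\bar Y_{kr}(A_i)|\le C$ outside an event of probability $O(n^{-4})$. The same holds for $i'$. Given the labels and the other rows, $\bar Y_{kr}(A_i)$ and $\bar Y_{kr}(A_{i'})$ are independent. By~\eqref{eq:tail},
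\[
\P(\Ec_i\cap\Ec_{i'})\le C\alpha^2+O(n^{-4})\le C\alpha^2 .
\]
The second moment method gives $\P(\bigcup_i\Ec_i)\ge c$.

On $\Ec_i$, changing $y_i$ to $r$ increases the posterior probability of $y$. If $y$ is typical, it also changes the partition. Given $A$, an estimator succeeds for at most $K!$ labelings. So the posterior probability that it succeeds, that $y$ is typical and that some $\Ec_i$ occurs is at most $K!$ times the posterior probability that it fails. Hence it fails with probability at least $(c-o(1))/(K!+1)$. \qed

\subsection{Proof of Proposition~\ref{prop:I}}
The first claim follows from $(1-u)^{1-s}(1-u')^s\le1-(1-s)u-su'$ and $-\log(1-x)\ge x$.

Let $\TV$ be one minus the posterior probability of the true $\zeta$ given the counts $N$. As in~\eqref{eq:TV}, Lemma~\ref{lem:chi} gives $|\psi_s(\mu_k,\mu_r)-\psi_s(\theta_k,\theta_r)|\le C(d_{kr}/m)\TV$. Write $f_\ell(x)=\P(\zeta=\ell,N=x)$. Chernoff's bound gives
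\[
\E\TV\le\sum_{\ell\ne\ell'}\sum_x\min\{f_\ell(x),f_{\ell'}(x)\}\le C\exp(-\Icol).
\]
Since $d_{kr}\asymp I_{kr}$, the second claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:zero}}
Take $\pi=(1/2,1/2)$ and random labels; these lie in $\Ss$ with probability $1-o(1/n)$. Choose $p\sim(\log n)/n$ with $(n/2)\P(\Bin(n,p)=1)=1$. Compare $P^{(0)}=(p,0)^T$ with $P^{(1)}=(p,4/n^2)^T$. As $L=1$, $R^*$ is the Bayes error between two binomial laws. Under $P^{(0)}$, $nR^*=(n/2)(1-p)^n\to0$. Under $P^{(1)}$, the two classes have $1$ and $2+o(1)$ rows of degree one in expectation, and $nR^*\to1$.

The $\chi^2$ divergence of the law of a row under $P^{(1)}$ from its law under $P^{(0)}$ is $O(1/n)$. Indeed, degree one contributes $(4+o(1))/n$ and the other degrees contribute $O(n^{-2})$. So the law of $A$ under $P^{(1)}$ is contiguous to its law under $P^{(0)}$.

Suppose that an estimator satisfies (a) under $P^{(0)}$. With probability $1-o(1)$ it then returns the partition into empty and nonempty rows. By contiguity it does the same under $P^{(1)}$. There this partition misplaces an asymptotically Poisson number of rows, with mean $2$. So $\liminf n\E\mis\ge2$, contradicting (a). \qed

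\section{Proofs of the main lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:rows}}\label{sec:proofrows}
The equality is Pythagoras' theorem. Write $D(S)=D_{kr}(S)$. It suffices to treat $S'=S\cup\{i\}$ and to show
\begin{equation}\label{eq:inc}
D(S')-D(S)\le Ct^2n^{-1}(D(S')+1),
\end{equation}
because $D$ is increasing and at most $2Kn^{2/3}$ rows are added. Let $b=y_i$, $\delta=\delta^S$ and $\delta'=\delta^{S'}$. The left side of~\eqref{eq:inc} is $(m/p)\E\Var(\delta'\mid X_S)$.

\paragraph{Sparse columns: $np\le t^2$.}
Since $\delta'$ takes two values given $X_S$, we have $\E\Var(\delta'\mid X_S)\le C\E[X_i\delta'^2]+Cp\E\delta^2$. By exchangeability we may replace $X_i$ by the average of $X$ over the rows of class $b$ in $S'$. That average is at most $Ct^2/n$ outside an event of probability $(nm)^{-10}$. This gives~\eqref{eq:inc}.

\paragraph{Dense columns: $np>t^2$.}
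Let $N$ be the vector of class sums in $S$, and let $n_b$ be the size of class $b$ in $S$. We have $\Var(\delta'\mid N)=\Cov(\Delta,\theta_b\mid N)^2/(\mu_b^S(1-\mu_b^S))$. So it is enough to prove
\begin{equation}\label{eq:cov}
\E\Cov(\Delta,\theta_b\mid N)^2\le C\frac{pt}n\E\delta^2+Cp^2(nm)^{-10}.
\end{equation}
The idea is to express this covariance through the values of $\delta$ at $L$ nearby counts.

Write $x$ for the value of $N_b$. The other counts are suppressed in the notation and included in all sums over $x$. Let $f_\ell(x)=\P(\zeta=\ell,N=x)$ and $f=\sum_\ell f_\ell$. Let $\Delta_\ell=P_{r\ell}-P_{k\ell}$, and put
\[
g=\lfloor\sqrt{np/t}\rfloor,\qquad \Lc(x)=\{\ell:|P_{b\ell}-x/n_b|\le C_1\sqrt{pt/n}\},\qquad \Ec_j=\{\zeta\in\Lc(N_b-jg)\}
\]
for $0\le j<L$. For large $C_1$, Bernstein's inequality gives $\P(\Ec_j^c)\le(nm)^{-10}$.

Fix $x$ with $\Lc(x)$ nonempty, so that $x/n_b\in\Ic$. For $\ell\in\Lc(x)$, put $\xi_\ell=\exp\{g\,w(x/n_b,P_{b\ell})\}\in[1/C,C]$. Then $P_{b\ell}-x/n_b=(p/g)\varphi(\xi_\ell)$, where
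\[
\varphi(\xi)=\frac gp\Big\{\logit^{-1}\Big(\logit\frac x{n_b}+\frac{\log\xi}g\Big)-\frac x{n_b}\Big\}.
\]
The function $\varphi$ and its first $L$ derivatives are bounded on $[1/C,C]$. Its divided differences are therefore bounded, however close the points $\xi_\ell$ may be. Newton interpolation gives coefficients $|a_j(x)|\le C$ with
\[
P_{b\ell}-\frac x{n_b}=\frac pg\sum_{j<L}a_j(x)\,\xi_\ell^j\qquad(\ell\in\Lc(x)).
\]
The binomial formula gives $f_\ell(x+jg)=B_j(x)\,\xi_\ell^jf_\ell(x)$, where
\[
B_j(x)=\prod_{0\le j'<jg}\frac{x\,(n_b-x-j')}{(x+j'+1)(n_b-x)}=\exp\{O(g^2/(np))\}\asymp1 .
\]
Put $H_j(x)=\sum_{\ell\in\Lc(x)}f_\ell(x+jg)\Delta_\ell$ and $F_j(x)=\sum_{\ell\in\Lc(x)}f_\ell(x+jg)$. Then $F_j(x)\le Cf(x)$, and
\[
\E\Big(\E\big[\Delta(\theta_b-N_b/n_b)1_{\Ec_0}\mid N\big]\Big)^2
=\sum_x\frac1{f(x)}\Big(\frac pg\sum_{j<L}\frac{a_jH_j}{B_j}\Big)^2
\le\frac{Cp^2}{g^2}\sum_{j<L}\sum_x\frac{H_j^2}{F_j}.
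\]
Distinguishing whether $\P(\Ec_j\mid N)\ge1/2$, we find
\[
\sum_x\frac{H_j^2}{F_j}=\E\,\frac{\E[\Delta1_{\Ec_j}\mid N]^2}{\P(\Ec_j\mid N)}\le4\E\delta^2+4p^2\P(\Ec_j^c).
\]
Finally, $\Cov(\Delta,\theta_b\mid N)=\E[\Delta(\theta_b-N_b/n_b)\mid N]-\delta\,\E[\theta_b-N_b/n_b\mid N]$. On $\Ec_0$ we have $|\theta_b-N_b/n_b|\le C_1\sqrt{pt/n}$, and $p^2/g^2\le Cpt/n$. This proves~\eqref{eq:cov}. \qed

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:proofsplit}
The matrix $\hat Z$ is symmetric, stochastic and positive semidefinite, so $0\preceq\hat Z\preceq I$. Hence $\Pi=UU^T$ satisfies
\[
\Pi\preceq2\hat Z,\qquad I-\Pi\preceq2(I-\hat Z).
\]
So $\Pi$ has rank at most $8\beta K$, and the rows of $\sqrt n\,U$ have squared norm at most $8\beta K$. The number of cells is therefore bounded.

Put $B=p(n+\sqrt{nm})$. If $B<1$, then $\imp\le mp\le\sqrt{m/n}$ and we are done. So assume $B\ge1$. Condition on $z$; w.o.p.\ each column class has at least $cm$ members in $M$. All vectors are now restricted to $M$, and $\|\theta_k-\theta_r\|^2\asymp p\,d_{kr}$. Let $\Xi=A_{S,M}-\E A_{S,M}$, and let $H$ be $\Xi\Xi^T$ with its diagonal set to zero.

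\paragraph{The noise.}
We claim that w.o.p.
\begin{equation}\label{eq:cut}
\|H\|_{\infty\to1}=\max_{u,u'\in\{\pm1\}^S}u^THu'\le CnB .
\end{equation}
The number $u^THu'$ is four times the average of $\sum_j\xi_j\xi_j'$ over all subsets $T\subset S$, where $\xi_j=\sum_{i\in T}u_i\Xi_{ij}$ and $\xi'_j=\sum_{i\notin T}u'_i\Xi_{ij}$. Fix $(u,u',T)$. Put $\bar\xi_j=\xi_j'1\{|\xi_j'|\le20B\}$ and $\kappa=np/(20B)^2$. Since $\xi_j$ is independent of $\bar\xi_j$,
\[
\E e^{\xi_j\bar\xi_j/(20B)}\le\E e^{\kappa\bar\xi_j^2}\le1+\kappa\,\E\big[\bar\xi_j^2e^{\kappa\bar\xi_j^2}\big]\le1+C\kappa np .
\]
If $np\le1$, the last step holds because $\kappa\bar\xi_j^2\le1$. If $np>1$, use Cauchy--Schwarz with $\E\bar\xi_j^4\le4(np)^2$, the Bernstein bound $\P(|\bar\xi_j|>x)\le2e^{-x^2/(22B)}$, and $\kappa\le1/(400B)$. Now $m\kappa np\le n$. A union bound over at most $8^n$ triples gives $\sum_j\xi_j\bar\xi_j\le CnB$ for all of them, w.o.p.

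Let $\deg_j$ be the degree of column $j$ in $S$. Since $|\xi_j|,|\xi_j'|\le\deg_j+np$, the part removed by truncation is at most
\[
4\sum_j\deg_j^2\,1\{\deg_j\ge19B\}
\]
for every triple. From $\P(\deg_j=x)\le(np)^x/x!$, this sum has mean at most $Cm(np)^2e^{-B}\le CnB^2e^{-B}\le Cn$. W.o.p.\ all degrees are at most $2np+Ct$, and then every nonzero term is at most $Ct^2$. Bernstein's inequality bounds the sum by $Cn+Ct^3\le Cn$ w.o.p. This proves~\eqref{eq:cut}.

Next let $g_i$ be the maximum of $|\ip{\Xi_i,\theta_k-\theta_r}|/\|\theta_k-\theta_r\|$ over the pairs with $\theta_k\ne\theta_r$. These unit vectors have entries at most $C/\sqrt m\le C\sqrt p$. So $\E g_i^2\le Cp$, and $\max_ig_i\le Ct\sqrt p$ w.o.p. The $g_i$ are independent, and Bernstein's inequality gives $\sum_ig_i^2\le Cnp$ w.o.p.

\paragraph{The objective.}
Each class has more than $n/(4\beta K)$ rows in $S$. So there is a feasible $Z^*$ that vanishes between different classes: make it constant off the diagonal within each class. Put $\Phi=\sum_{i,i'}\hat Z_{ii'}\|\theta_{y_i}-\theta_{y_{i'}}\|^2$. Both $\hat Z$ and $Z^*$ are symmetric and stochastic, with the same diagonal. Comparing their objective values gives
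\[
\frac\Phi2+2\sum_{i,i'}\hat Z_{ii'}\ip{\Xi_i,\theta_{y_i}-\theta_{y_{i'}}}\le\ip{H,\hat Z-Z^*}+1 .
\]
The sum on the left, with its factor $2$, is at most $\Phi/4+4\sum_ig_i^2$ in absolute value. Grothendieck's inequality gives $|\ip{H,Z}|\le2\max_iZ_{ii}\,\|H\|_{\infty\to1}$ for $Z\succeq0$. Therefore $\Phi\le CB$.

\paragraph{Rounding.}
Let $G\subset S$ and $f=\Pi1_G$. Since $\|U^T1_G\|\le\sqrt n$, the vector $f$ varies by at most $1/2$ within a cell. If $i\in G$ and $i'\notin G$ share a cell, it follows that $(1-f_i)^2+f_{i'}^2\ge1/8$. Hence
\begin{equation}\label{eq:round}
\sum_{\text{cells }T}\min\{|T\cap G|,|T\setminus G|\}\le8\|(I-\Pi)1_G\|^2\le16\sum_{i\in G,\,i'\notin G}\hat Z_{ii'}.
\end{equation}
Fix $k,r$ with $\theta_k\ne\theta_r$. The $K$ distances $\|\theta_b-\theta_k\|$ leave a gap of length at least $\|\theta_r-\theta_k\|/K$ inside $[0,\|\theta_r-\theta_k\|]$. Let $G$ consist of the rows whose class lies below the gap. Any pair separated by $G$ is at least that far apart. Let $n_{Tk}$ be the number of rows of class $k$ in the cell $T$. Then~\eqref{eq:round} gives
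\[
\|\theta_r-\theta_k\|^2\sum_T\min\{n_{Tk},n_{Tr}\}\le16K^2\Phi .
\]
Represent each cell by its most frequent class, and sum over $k,r$. This yields $\imp\le C\Phi/(np)\le C(1+\sqrt{m/n})$. \qed

\subsection{Proof of Lemma~\ref{lem:fit}}\label{sec:prooffit}
W.o.p.\ $\hat p\in[p/(2\omega),2p]$. Then $\Cc$ has entries in $\Ic$, and the true model, rounded to the grid, is a candidate. Since $mp\ge1$, rounding changes the probability of each column configuration by a factor $1+O((nm)^{-8})$. So there is $\nu_k^\circ\in\Cc$ with $\|\nu_k^\circ-\nu_k\|\le\sqrt p/(nm)$.

On each column set, condition on the other columns, which fixes the partition. Apply Lemma~\ref{lem:orth}(b), with~\eqref{eq:bias}, to the vectors $\phi-\phi'$ and $w(\phi,\phi')$. Here $\phi,\phi'$ range over all grid models with entries in $(0,1)$, so that the family does not depend on $\hat p$. Adding the bounds for the column sets, w.o.p.\ all such vectors $u$ built from $\Cc$ satisfy
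\begin{equation}\label{eq:orth}
|\ip{u,\theta_k-\nu_k}|+|\ip{u,\theta_k-\nu_k^\circ}|\le Ch^{-1/3}\sqrt p\,\|u\| .
\end{equation}
By Lemma~\ref{lem:loss}(c), also $\|\nu_k^\circ-\nu_r^\circ\|^2/p\asymp D_{kr}$. The third claim of the lemma will follow from the first and~\eqref{eq:orth}.

Now condition on $z$ and the rows in $S$. The dictionary is fixed, and the rows in $V$ are independent. For $\phi\in\Cc$ and $i\in V$ with $y_i=k$, put $e_k(\phi)=\|\phi-\nu_k^\circ\|^2/p$ and
\[
\ell_i(\phi)=\frac{\|A_i-\phi\|^2-\|A_i-\nu_k^\circ\|^2}p
=e_k(\phi)-\frac2p\ip{\phi-\nu_k^\circ,A_i-\theta_k}-\frac2p\ip{\phi-\nu_k^\circ,\theta_k-\nu_k^\circ}.
\]
The middle term is a sum of independent, centered and bounded variables, with variance at most $4e_k(\phi)$. By~\eqref{eq:orth}, the last term is at most $e_k(\phi)/4+Ch^{-2/3}$ in absolute value. So for a small constant $\lambda_0>0$,
\begin{equation}\label{eq:mgf}
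\E\exp\{\lambda_0[e_k(\phi)/2-\ell_i(\phi)]\}\le\exp\{-ce_k(\phi)+Ch^{-2/3}\}.
\end{equation}
Since $(\nu_k^\circ)\in\Cc^K$, the minimizer satisfies $\sum_i\ell_i(\hat\phi_{\tilde y_i})\le0$.

\paragraph{A first bound.}
Apply~\eqref{eq:mgf} with a union bound over all centers in $\Cc^K$ and all labelings of $V$. W.o.p.\ $\sum_ie_{y_i}(\hat\phi_{\tilde y_i})\le C(v+t)\le Cv$. Each class has $cv$ rows in $V$, so for each $k$ some center has $e_k\le C_1$. These $K$ centers are distinct because $J\to\infty$. Name them $\hat\phi_1,\dots,\hat\phi_K$ accordingly.

\paragraph{The refined bound.}
Fix $\phi\in\Cc^K$ with $e_k(\phi_k)\le C_1$ for all $k$. For a small constant $c_1$ we have $e_k(\phi_r)\ge2c_1D_{kr}$ whenever $r\ne k$. For $y_i=k$, let
\[
G_i=\max_r\{\ell_i(\phi_k)-\ell_i(\phi_r)+c_1D_{kr}\},
\]
where the term $r=k$ is zero. The decomposition of $\ell_i$ gives $\E e^{\lambda_0\ell_i(\phi_k)}\le C$. By~\eqref{eq:mgf} and Cauchy--Schwarz, $\E e^{\lambda_0G_i/2}\le1+Ce^{-cJ}$.

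Take a union bound over the at most $(nm)^C$ choices of $\phi$, using this estimate and~\eqref{eq:mgf}. W.o.p.\ all of them satisfy
\[
\sum_{i\in V}G_i\le C(ve^{-cJ}+t),\qquad
\sum_{i\in V}\ell_i(\phi_{y_i})\ge\frac12\sum_{i\in V}e_{y_i}(\phi_{y_i})-C(vh^{-2/3}+t).
\]
For $\phi=\hat\phi$, we have $\ell_i(\hat\phi_{\tilde y_i})\ge\ell_i(\hat\phi_{y_i})-G_i+c_1D_{y_i\tilde y_i}$. Summing over $i$ gives
\[
\frac12\sum_{i\in V}e_{y_i}(\hat\phi_{y_i})+c_1\sum_{i\in V}D_{y_i\tilde y_i}\le Cv\big(e^{-cJ}+h^{-2/3}+t/v\big)\le\gamma v .
\]
This proves the first two claims, and with them the lemma. \qed

\end{document}
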